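\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tdl}{\tilde\delta}
\newcommand{\tnu}{\tilde\nu}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\title[Recovery of both population spectra]
{Recovery of both population spectra \\ from one large random matrix \\
of the separable covariance type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
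Let $\Sigma=D^{1/2}X\widetilde D^{1/2}$ be a large random matrix, where $X$ has
independent and identically distributed entries and where the covariance
matrices $D$ and $\widetilde D$ are both unknown. The limit spectral measure
$\mu$ of $\Sigma\Sigma^*$ depends on the limit spectral measures of $D$ and
$\widetilde D$ only through a free product, and different pairs of measures can
produce the same $\mu$.

We show that the two factors can nevertheless be recovered whenever neither has
a positive real analytic density on an interval. Up to scale and order, the true
pair is the unique minimizer, among all the pairs that produce $\mu$, of a weakly
continuous distance defined by lifting a planar Brownian motion. Nothing is
assumed about the competing pairs. For well conditioned covariance matrices whose
spectra converge at a polynomial rate, this yields a single estimator, based on
the singular values of one matrix, which is consistent for all such pairs.

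When $D$ and $\widetilde D$ have a bounded number of distinct eigenvalues in
general position, these eigenvalues are estimated at the optimal rate $1/n$, and
the bilinear forms of the eigenprojectors at the rate $n^{-1/2}$.
\end{abstract}

\maketitle

\section{Introduction and problem statement}

Suppose that we observe one $N\times n$ matrix
$\Sigma_n=D_n^{1/2}X_n\widetilde D_n^{1/2}$. The entries of $\sqrt n X_n$ are
independent copies of a real or complex variable $\xi$ with $\EE\xi=0$ and
$\EE|\xi|^2=1$, and $D_n$, $\widetilde D_n$ are deterministic nonnegative
Hermitian matrices. Let $n\to\infty$ with $c_n=N/n\to c>0$, and suppose that the
spectral measures $\nu_n$ and $\tnu_n$ of $D_n$ and $\widetilde D_n$ converge to
probability measures $\nu$ and $\tnu$ which are not concentrated at zero. The
spectral measure of $\Sigma_n\Sigma_n^*$ then converges to a deterministic measure
$\mu$ \cite{Zhang}. This paper is about the inverse problem: can $\nu$ and $\tnu$
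be recovered from $\mu$, and estimated from $\Sigma_n$, when both are unknown?

Couillet and Hachem \cite{CH} described the density and the support of $\mu$.
They pointed to two further goals: the fluctuations of the extreme eigenvalues,
and the estimation of functionals of the eigenvalues of $D_n$ or $\widetilde D_n$.
The first was taken up by Yang \cite{Yang}, whose local laws were recently freed
from a third moment condition in \cite{WQ}. The second is well understood when
$\widetilde D_n=I_n$, through the work of Mestre \cite{Mestre} and El~Karoui
\cite{ElK}; see also \cite{YKN,KV}. More generally, one factor of a free
convolution can be recovered when the other is known \cite{ATV,Tarrago}. The
estimation of the spectrum in the general separable model is mentioned as future
work in \cite[Rem.~3.8]{DY}.

When both factors are unknown there is a real obstruction. Correlations between
rows can imitate correlations between columns \cite{Efron}, and for Gaussian data
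the imitation can be exact (see Section~\ref{sec:sharp}). The closest work that we
know of is that of Ying \cite{Ying}, who calls the problem blind free
deconvolution. He notes that it is ill posed in general and treats numerically
some one-parameter families of sparse measures. Identifiability of certain
parametric random matrix models is proved in \cite{Hayase}. In the arithmetic of
free convolutions, indecomposable measures and the existence of factorizations are
studied in \cite{BW,CG,Williams}, but these works do not tell how to find the
factors of a given product.

Call a measure on $(0,\infty)$ \emph{nowhere analytic} if there is no nonempty
open interval on which it has a positive real analytic density. Discrete and
singular continuous measures are nowhere analytic. So is every measure with a
density that is not analytic on any interval, which is the typical case, in the
sense of Baire, among densities of class $C^k$ or $C^\infty$. We prove the
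following results.

\begin{itemize}
\item We define a weakly continuous distance $d$ between spectra. If $\nu$ and
$\tnu$ are nowhere analytic, then they form the unique closest pair for $d$ among
\emph{all} the pairs that produce $\mu$, up to scale and order
(Theorem~\ref{th:main}). This holds without any assumption on moments or
supports, and it applies as well to the free multiplicative convolution.

\item Minimizing $d$ plus a multiple of a fitting error gives a consistent
estimator of both spectra (Theorem~\ref{th:univ}). The estimator is the same for
discrete spectra and for spectra with densities. It uses no information about
the eigenvectors of $D_n$ and $\widetilde D_n$, nor about the law of $\xi$, which
may be Gaussian.

\item In Mestre's setting of finitely many distinct eigenvalues, and for generic
values of the parameters, both spectra are estimated at the optimal rate $1/n$,
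and the eigenprojectors are estimated as well (Theorem~\ref{th:rate}). The support
of $\mu$ need not split into clusters.
\end{itemize}

In particular $\mu$ has at most one nowhere analytic factorization. That fact
alone would not provide an estimator, because discrete measures are dense and
every other factorization can be approximated by nowhere analytic ones. What is
needed is a continuous functional that singles out the true pair, and
Theorem~\ref{th:main} supplies it. Spectra with analytic densities, such as those
of autoregressive time series, are not covered by our results.

The proofs combine several classical tools: the conformal invariance of Brownian
motion \cite{Davis}, the length--area method \cite[Ch.~2]{Pom}, and the use of
monodromy in functional equations, which goes back to Ritt \cite{Ritt}.

\subsection{The master equations}

Write $\CC_+=\{z:\Im z>0\}$, and let $m$ be the Stieltjes transform of $\mu$. By
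\cite{Zhang} and \cite[Prop.~1.1 and 1.2]{CH}, for every $z<0$ there are positive
numbers $\delta=\delta(z)$ and $\tdl=\tdl(z)$ such that
\begin{equation}\label{master}
\delta=c\int\frac{t\,\nu(dt)}{-z(1+\tdl t)},\qquad
\tdl=\int\frac{t\,\tnu(dt)}{-z(1+\delta t)},\qquad
m(z)=\int\frac{\nu(dt)}{-z(1+\tdl t)} .
\end{equation}

It is convenient to put these equations in a symmetric form. Let $\cM$ be the set
of nonzero finite positive measures on $(0,\infty)$, and let $|\alpha|$ be the mass
of $\alpha\in\cM$. Set
\[
\psi_\alpha(s)=\int\frac{t}{t-s}\,\alpha(dt),\qquad s\in\CC\setminus[0,\infty).
\]
This function preserves the upper and the lower half-planes. On $(-\infty,0)$ it
increases from $0$ to $|\alpha|$ with a positive derivative. We denote by
$s_\alpha:(0,|\alpha|)\to(-\infty,0)$ its inverse there. Since
$w|s_\alpha(w)|=\int t|s_\alpha|(t+|s_\alpha|)^{-1}\alpha(dt)$ is decreasing in $w$,
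the function
\[
w\mapsto -w\,s_\alpha(w)s_\beta(w),\qquad 0<w<|\alpha|\wedge|\beta|,
\]
increases from $-\infty$ to $0$ with a positive derivative. Let $h_{\alpha,\beta}$
be its inverse.

Now let $\alpha$ and $\beta$ be the restrictions of $c\nu$ and $\tnu$ to
$(0,\infty)$. Equations \eqref{master} give
$c(1+zm(z))=-z\delta\tdl=\psi_\alpha(-1/\tdl)=\psi_\beta(-1/\delta)$. Hence
\begin{equation}\label{h}
c\,(1+zm(z))=h_{\alpha,\beta}(z),\qquad
-1/\tdl(z)=s_\alpha\bigl(h_{\alpha,\beta}(z)\bigr).
\end{equation}
For a given $c$, knowing $\mu$ is therefore the same as knowing the product
$s_\alpha s_\beta$.

We call two pairs $(\alpha,\beta)$ and $(\alpha',\beta')$ in $\cM^2$
\emph{cospectral} if $s_\alpha s_\beta=s_{\alpha'}s_{\beta'}$ on an interval, and
hence wherever both sides are defined. For probability measures this means that
$\alpha\boxtimes\beta=\alpha'\boxtimes\beta'$, because the $S$-transform of
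$\alpha$ at $-w$ is $(w-1)/(ws_\alpha(w))$.

Two cospectral pairs are \emph{equivalent} if $s_{\alpha'}/s_\alpha$ or
$s_{\alpha'}/s_\beta$ is constant. In other words, after a possible exchange of
$\alpha$ and $\beta$, the measures $\alpha'$ and $\beta'$ are the images of
$\alpha$ and $\beta$ by $t\mapsto at$ and $t\mapsto t/a$ for some $a>0$. The
dilation corresponds to replacing $(D_n,\widetilde D_n)$ by
$(aD_n,a^{-1}\widetilde D_n)$, which leaves $\Sigma_n$ unchanged. The exchange is
ruled out as soon as the masses are known and different, for instance when the two
matrices are well conditioned and $c\ne1$.

\section{Some elementary properties of the lifts of a path}\label{sec:lifts}

We shall work with the logarithm of $s$. Put
\[
\Omega=\{\ell:0<\Im\ell<\pi\},\qquad
f_\alpha:\Omega\to\CC_+,\quad f_\alpha(\ell)=\psi_\alpha(e^\ell).
\]
The Stieltjes inversion formula gives the following fact.
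\begin{equation}\label{ext}
\parbox{0.85\linewidth}{If $f_\alpha$ extends holomorphically across a point of
$\RR$, with a value in $\CC_+$ at that point, then $\alpha$ is not nowhere
analytic.}
\end{equation}

For $\kappa>1$, let $\cM_\kappa$ be the weakly compact set of measures supported by
$[\kappa^{-1},\kappa]$ whose mass lies in $[\kappa^{-1},\kappa]$. Let $\mathcal F$
be either a finite subset of $\cM$ or the set $\cM_\kappa$. By the inverse function
theorem, which applies uniformly on $\cM_\kappa$, there is an open disc $\Delta$
centered on the positive axis on which every $s_\alpha$, $\alpha\in\mathcal F$,
extends to a holomorphic map into the left half-plane. The points of
$\Delta_+=\Delta\cap\CC_+$ are called \emph{base points} for $\mathcal F$. We let
$\lambda_\alpha=\log s_\alpha$ on $\Delta$, with $\Im\lambda_\alpha=\pi$ on
$\Delta\cap\RR$. Then $\lambda_\alpha(\Delta_+)\subset\Omega$ and
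$f_\alpha\circ\lambda_\alpha=\mathrm{id}$ on $\Delta_+$.

Let $\cC\subset\CC_+$ be the countable set of critical values of the finitely many
functions $f_\alpha$ under consideration. By a \emph{path} we mean a continuous map
$\gamma:[0,1]\to\CC_+$ with $\gamma(0)\in\Delta_+$ and $\gamma(t)\notin\cC$ for
$t>0$. Its \emph{lift} by $\alpha$ is the unique maximal continuous solution in
$\Omega$ of
\[
f_\alpha(\ell(t))=\gamma(t),\qquad \ell(0)=\lambda_\alpha(\gamma(0)).
\]
Either the lift is defined on $[0,1]$, and we say that it \emph{survives}, or it is
defined on an interval $[0,\tau)$ with $\tau\le1$, and we say that it \emph{dies} at
$\tau$. The local inverses of $f_\alpha$ at the points $\ell(t)$ form the analytic
continuation of $\lambda_\alpha$ along $\gamma$. We keep the notation
$\lambda_\alpha$ for these germs.

\begin{lemma}\label{lm:bdry}
Let $\ell_k\in\Omega$ satisfy $\inf_k\Im\ell_k>0$ and $f_\alpha(\ell_k)\to w$.
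\begin{enumerate}
\item If $w\in\CC_+$, then $(\ell_k)$ is relatively compact in $\Omega$.
\item If $w\in\RR\setminus\{0,|\alpha|\}$, then $0<w<|\alpha|$ and
$e^{\ell_k}\to s_\alpha(w)$. In particular $\Im\ell_k\to\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a sector $\{\varepsilon\le\arg s\le\pi\}$, the function $t/(t-s)$ is uniformly
bounded. By dominated convergence, $\psi_\alpha$ extends continuously to the
compactified sector, with the values $|\alpha|$ at $0$ and $0$ at $\infty$. It is
real exactly on $[-\infty,0]$, where it is injective. Both claims follow by
considering the accumulation points of $(e^{\ell_k})$.
\end{proof}

\begin{lemma}\label{lm:death}
If a lift dies at $\tau$, then $\Im\ell(t)\to0$ as $t\uparrow\tau$, and $\ell(t)$
has an accumulation point in $\RR$.
\end{lemma}

\begin{proof}
If $\Im\ell(t)\not\to0$, Lemma~\ref{lm:bdry} provides an accumulation point in
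$\Omega$. Its image is $\gamma(\tau)\notin\cC$, so $f_\alpha$ is invertible near
this point and the lift can be continued. This proves the first claim.

If the second claim fails, then $e^{\ell(t)}$ tends to $0$ or to $\infty$ along a
curve of $\CC_+$ on which $\psi_\alpha$ tends to $\gamma(\tau)$. Lindel\"of's
theorem says that a bounded holomorphic function which has a limit along a curve
ending at a boundary point has the same nontangential limit there. Apply it to
$(\psi_\alpha+\imath)^{-1}$. We obtain $\gamma(\tau)\in\{0,|\alpha|\}$, which is
false.
\end{proof}

We can now define the distance. Let $Z$ be a planar Brownian motion started at a
base point $o$, and let $T$ be its hitting time of $\RR$. Almost surely, $Z$ avoids
any given countable set at positive times, so its lift $\ell$ by $\alpha$ is well
defined up to a lifetime $\tau\le T$. Set
\[
E_\alpha=\Bigl\{\tau=T\ \text{and}\ \lim_{t\uparrow T}\Im\ell(t)=\pi\Bigr\},
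\qquad
d(\alpha,\beta)=\PP(E_\alpha\,\triangle\,E_\beta).
\]
Thus $d(\alpha,\beta)$ is the probability that, when the same Brownian path is
pulled back by $\psi_\alpha$ and by $\psi_\beta$, exactly one of the two curves
leaves $\CC_+$ through the negative axis. The function $d$ depends on $o$. It is
symmetric, satisfies the triangle inequality, and does not change when one of its
arguments is dilated.

\begin{proposition}\label{prop:cont}
We have $\PP(E_\alpha)=\pi^{-1}\Im\lambda_\alpha(o)$. If $o$ is a base point for
$\cM_\kappa$, then $d$ is weakly continuous on $\cM_\kappa^2$.
\end{proposition}

\begin{proof}
The lift solves $d\ell=dZ/f_\alpha'(\ell)$, so $\Im\ell$ is a bounded martingale up
to its lifetime. Its limit is $0$ on $\{\tau<T\}$ by Lemma~\ref{lm:death}. On
$\{\tau=T\}$ it is $0$ or $\pi$ by Lemma~\ref{lm:bdry}, because
$Z_T\notin\{0,|\alpha|\}$ almost surely. This proves the formula.

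Let $\alpha_k\to\alpha$ in $\cM_\kappa$. Then $\psi_{\alpha_k}\to\psi_\alpha$
locally uniformly on $\CC\setminus[0,\infty)$, and
$s_{\alpha_k}(o)\to s_\alpha(o)$. Almost surely on $E_\alpha$,
Lemma~\ref{lm:bdry} shows that $e^{\ell}$ extends to a continuous curve
$[0,T]\to\CC\setminus[0,\infty)$ along which $\psi_\alpha'\neq0$. Cover this curve
by finitely many discs on which $\psi_\alpha$ is injective. By Hurwitz's theorem,
for large $k$ there is a nearby curve in $\CC\setminus[0,\infty)$ which starts at
$s_{\alpha_k}(o)$ and which $\psi_{\alpha_k}$ maps onto $Z|_{[0,T]}$. Since
$\psi_{\alpha_k}$ preserves the two half-planes, this curve stays in $\CC_+$ before
time $T$ and ends on the negative axis. So $E_{\alpha_k}$ occurs for large $k$, and
therefore $\PP(E_\alpha\setminus E_{\alpha_k})\to0$.

The formula gives $\PP(E_{\alpha_k})\to\PP(E_\alpha)$. Hence
$\PP(E_\alpha\triangle E_{\alpha_k})\to0$, and the triangle inequality completes
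the proof.
\end{proof}

\section{Determination of the two factors}

\subsection{The true pair is the closest pair}

The main result of the paper is the following.

\begin{theorem}\label{th:main}
Let $\alpha_1,\alpha_2\in\cM$ be nowhere analytic. Let $(\alpha_3,\alpha_4)\in\cM^2$
be any pair cospectral with $(\alpha_1,\alpha_2)$, and let $d$ be defined from any
base point for these four measures. Then
\[
d(\alpha_1,\alpha_2)\le d(\alpha_3,\alpha_4),
\]
with equality if and only if the two pairs are equivalent.
\end{theorem}

If all four measures are nowhere analytic, the theorem applies in both directions.
We obtain:

\begin{corollary}\label{cor:uniq}
If two cospectral pairs are not equivalent, then one of the four measures has a
positive real analytic density on some interval.
\end{corollary}

The proof compares the four lifts of a path. We index all objects by
$i\in\{1,2,3,4\}$ instead of $\alpha_i$. Cospectrality reads
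\begin{equation}\label{rel}
\lambda_1+\lambda_2=\lambda_3+\lambda_4
\end{equation}
on $\Delta$. This identity between germs persists along a path as long as the four
lifts are alive. Taking imaginary parts and using Lemma~\ref{lm:death}, we see
that at the first time when some lift dies,
\begin{equation}\label{pairdeath}
\text{if both lifts of one pair die, then all four lifts die.}
\end{equation}

Lemma~\ref{lm:one} below shows that the lifts of the first pair live at least as
long as those of the second. This will give the inequality. For the case of
equality we shall study the property
\begin{equation}\label{P}
\parbox{0.85\linewidth}{along every path, the lifts $1$ and $2$ both survive if and
only if the lifts $3$ and $4$ both survive.}
\end{equation}
Lemmas~\ref{lm:two} and \ref{lm:mono} show that \eqref{P} forces the pairs to be
equivalent.

\begin{lemma}\label{lm:one}
If the lifts $3$ and $4$ of a path survive, then so do the lifts $1$ and $2$.
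\end{lemma}

\begin{proof}
Suppose not, and let $\tau$ be the first time of death. By \eqref{pairdeath} only
one lift dies at $\tau$, say the lift $1$. The germ $k=\lambda_3+\lambda_4-\lambda_2$
is holomorphic on a disc $V\subset\CC_+$ centered at $\gamma(\tau)$. We have
$\Im k(\gamma(\tau))=0$, so we may assume that $\Im k<\pi$ on $V$.

For $t$ close to $\tau$, the points $\gamma(t)$ lie in one connected component $O$
of $\{w\in V:\Im k(w)>0\}$, and $k=\lambda_1$ near these points. Hence
$f_1\circ k=\mathrm{id}$ on $O$, and $k$ is not constant. It follows that $\Im k<0$
on a nonempty open subset of $V$. A discrete set does not disconnect $V$, so
$\partial O\cap V$ contains a point $w$ with $k'(w)\ne0$. The number $k(w)$ is real,
and the local inverse of $k$ extends $f_1$ across $k(w)$, with the value
$w\in\CC_+$. This contradicts \eqref{ext}.
\end{proof}

The next lemma is the central step. Two lifts may now die together, so neither can
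be expressed in terms of the survivors. We use instead a finiteness property of
their difference.

\begin{lemma}\label{lm:two}
Assume \eqref{P}, and assume that the two pairs are not equivalent. Then, along
every path, either the four lifts survive or they all die at the same time.
\end{lemma}

\begin{proof}
Let $\tau$ be the first time of death along a path $\gamma$, and suppose that some
lift is alive at $\tau$. By \eqref{pairdeath} and \eqref{P}, exactly one lift of
each pair dies. We may assume that these are the lifts $1$ and $3$.

The germ $k=\lambda_4-\lambda_2$ is holomorphic at $\gamma(\tau)$. It is not
constant, since otherwise $s_4/s_2$ would be constant and the pairs would be
equivalent. For $t$ close to $\tau$ we have $\ell_1(t)-\ell_3(t)=k(\gamma(t))$, so
the number $b=k(\gamma(\tau))$ is real. Write $k-b=\varphi^p$, where $\varphi$ is a
local conformal coordinate vanishing at $\gamma(\tau)$. Take $r>0$ so small that
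$\varphi$, $\lambda_2$ and $\lambda_4$ are defined near the closure of
$V=\{|\varphi|^p<r\}$, the last two with values in $\Omega$.

Choose $t_0\in(0,\tau)$ with $\gamma([t_0,\tau])\subset V$. For $i=1,3$, let $U_i$
be the component of $f_i^{-1}(V)$ which contains $\ell_i([t_0,\tau))$, and set
\[
g_i=k\circ f_i-b\quad\text{on }U_i .
\]
Then $|g_i|<r$ on $U_i$, and $|g_i|\to r$ at every point of $\partial U_i\cap\Omega$.

\smallskip
\emph{Step 1. The map $\Theta(\ell)=\ell-b-g_1(\ell)$ is a homeomorphism of $U_1$
onto $U_3$, and $f_3\circ\Theta=f_1$.}

Let $\ell\in U_1\setminus f_1^{-1}(\cC)$. Join $\ell_1(t_0)$ to $\ell$ by a curve in
$U_1$ which avoids the countable set $f_1^{-1}(\cC)$, and append the image of this
curve by $f_1$ to $\gamma|_{[0,t_0]}$. The lifts $1$, $2$ and $4$ of the resulting
path survive. By \eqref{P} so does the lift $3$, and by \eqref{rel} it ends at
$\Theta(\ell)$. Thus $\Theta(\ell)\in U_3$ and $f_3(\Theta(\ell))=f_1(\ell)$.

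In particular $\Theta$ is not constant, so it is open. As $\Theta(U_1)$ lies in
$\overline\Omega$ by density, it lies in $\Omega$. The identity
$f_3\circ\Theta=f_1$ then holds on all of $U_1$, and $\Theta(U_1)\subset U_3$ by
connectedness. The same argument applies to $\ell\mapsto\ell+b+g_3(\ell)$ on $U_3$,
and this map is the inverse of $\Theta$.

\smallskip
\emph{Step 2. If $(\ell^{(j)})$ leaves every compact subset of $U_1$ and
$\sup_j|g_1(\ell^{(j)})|<r$, then $\Im g_1(\ell^{(j)})\to0$.}

The points $f_1(\ell^{(j)})$ stay in a compact subset of $V$, so $(\ell^{(j)})$ has
no accumulation point in $\Omega$. Lemma~\ref{lm:bdry} gives $\Im\ell^{(j)}\to0$.
By Step 1, the same reasoning applies to $\Theta(\ell^{(j)})$ in $U_3$. Therefore
$\Im g_1(\ell^{(j)})=\Im\ell^{(j)}-\Im\Theta(\ell^{(j)})\to0$.

It follows that $g_1$ is a proper map over each of the half-discs
$\{|u|<r,\ \pm\Im u>0\}$. It has a finite degree over each of them, and
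consequently
\begin{equation}\label{area}
\iint_{U_1}|g_1'|^2<\infty .
\end{equation}

\smallskip
\emph{Step 3. The set $U_1$ contains a half-disc centered on $\RR$ on which
$|g_1|\le r/2$.}

Let $x\in\RR$ be an accumulation point of $\ell_1(t)$, given by
Lemma~\ref{lm:death}. For small $\rho$, put
\[
B_\rho=\{\ell\in\Omega:|\ell-x|<\rho\},\quad
\Gamma_\rho=\{\ell\in\Omega:|\ell-x|=\rho\},\quad
L(\rho)=\int_{\Gamma_\rho\cap U_1}|g_1'|\,|d\ell| .
\]
By the Cauchy--Schwarz inequality and \eqref{area},
$\int_{0^+}L(\rho)^2\rho^{-1}d\rho<\infty$. Hence $L(\rho)\to0$ along a sequence
$\rho\to0$. The curve $\ell_1$ crosses $\Gamma_\rho$ at a time which tends to $\tau$
as $\rho\to0$, and $g_1(\ell_1(t))\to0$ as $t\uparrow\tau$. So, for $\rho$ far enough
in the sequence, $|g_1|<r/2$ on the component of $\Gamma_\rho\cap U_1$ which contains
the crossing point. Since $|g_1|\to r$ on $\partial U_1\cap\Omega$, this component is
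the whole of $\Gamma_\rho$.

By \eqref{area} we may also require that $\iint_{B_\rho\cap U_1}|g_1'|^2$ be smaller
than the area of the half-annuli
$\mathbb A_\pm=\{r/2<|u|<r,\ \pm\Im u>0\}$. The preimage by $g_1$ of a compact subset
of $\mathbb A_\pm$ is compact by Step 2, and it does not meet $\Gamma_\rho$. Thus
\[
g_1:B_\rho\cap g_1^{-1}(\mathbb A_\pm)\to\mathbb A_\pm
\]
is proper. If its domain were nonempty, it would be onto, and this is excluded by
the bound on the area. Since $g_1$ is open, we conclude that $|g_1|\le r/2$ on
$B_\rho\cap U_1$. This nonempty open set therefore has no boundary point in
$B_\rho$, so $B_\rho\subset U_1$.

\smallskip
\emph{Step 4. Conclusion.}

By Steps 2 and 3, $\Im g_1$ tends to zero on the diameter of $B_\rho$. By Schwarz
reflection, $g_1$ extends holomorphically across this diameter. Choose a point of
the diameter at which $g_1\ne0$. Near this point, $f_1=\varphi^{-1}(g_1^{1/p})$ for
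some branch of the root. So $f_1$ extends across the point with a value in
$V\subset\CC_+$, which contradicts \eqref{ext}.
\end{proof}

\begin{lemma}\label{lm:mono}
Assume that, along every path, the four lifts survive as soon as one of them does.
Then the two pairs are equivalent.
\end{lemma}

\begin{proof}
Choose $w_*\in\Delta_+$ such that the vertical line through $w_*$ misses $\cC$. Let
$H_i$ be the set of paths from $w_*$ to $w_*$ whose lift $i$ survives and is a
closed curve. We claim that
\begin{equation}\label{count}
\mathbf 1_{H_1}+\mathbf 1_{H_2}=\mathbf 1_{H_3}+\mathbf 1_{H_4}.
\end{equation}
Let $\gamma$ belong to one of these sets, and continue it along the vertical segment
from $w_*$ towards $\Re w_*$. One lift survives on each compact part of this segment,
so all four do. If $\gamma\in H_j$, the lift $j$ of the segment is given by the
original function $\lambda_j$ on $\Delta$, and its imaginary part tends to $\pi$. If
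$\gamma\notin H_j$, the lift never meets that branch, by uniqueness of lifts. Since
$\psi_j$ is injective near $s_j(\Re w_*)$, Lemma~\ref{lm:bdry} shows that its
imaginary part then tends to $0$. Passing to the limit in the imaginary part of
\eqref{rel} proves \eqref{count}.

In particular $H_1\subset H_3\cup H_4$. We now use the argument which shows that a
group is not the union of two proper subgroups. Suppose that there exist
$\gamma\in H_1\setminus H_3$ and $\gamma'\in H_1\setminus H_4$. Then $\gamma\in H_4$
and $\gamma'\in H_3$. The concatenation of $\gamma$ and $\gamma'$ is in $H_1$, so
all its lifts survive. By uniqueness of lifts, a concatenation of two loops of which
exactly one is in $H_j$ is not in $H_j$. So this loop is in neither $H_3$ nor $H_4$,
a contradiction.

Thus $H_1$ is contained in $H_3$ or in $H_4$. In the same way, each of the four sets
is contained in one of the two sets of the other pair. Apply this to a set which is
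maximal for inclusion, and use \eqref{count}. After a possible exchange of the
indices $3$ and $4$, we obtain $H_1=H_3$ and $H_2=H_4$.

For $\ell\in\Omega\setminus f_1^{-1}(\cC)$, join $\lambda_1(w_*)$ to $\ell$ by a curve
in $\Omega\setminus f_1^{-1}(\cC)$. Let $M(\ell)$ be the end point of the lift $3$ of
the image of this curve by $f_1$. Because $H_1\subset H_3$, this point does not
depend on the curve. Near each such $\ell$, the map $M$ coincides with the
composition of $f_1$ and a local inverse of $f_3$. It therefore defines a holomorphic
map into $\Omega$ outside a closed countable subset of $\Omega$. Such a set is
removable, since $\Omega$ is conformally a disc. We obtain a holomorphic map
$M:\Omega\to\Omega$ with $\lambda_3=M\circ\lambda_1$ near $w_*$. The inclusion
$H_3\subset H_1$ provides its inverse.

Returning to the variable $s$, we find that $s_3$ is a real M\"obius function of
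$s_1$. Both tend to $-\infty$ as $w\downarrow0$, so $s_3=as_1+b$ with $a>0$.
Similarly $s_4=a's_2+b'$. Letting $w\downarrow0$ in $s_3s_4/(s_1s_2)=1$ gives
$aa'=1$, and the identity $s_3s_4=s_1s_2$ reduces to
\[
b's_3+a'b\,s_2=0 .
\]
If $b=0$, then $s_3/s_1$ is constant. If $b\neq0$, then $s_3/s_2$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Equivalent pairs have the same distance. By Proposition~\ref{prop:cont} and
\eqref{rel}, $\PP(E_1)+\PP(E_2)=\PP(E_3)+\PP(E_4)$. Hence
\begin{equation}\label{diff}
d(\alpha_3,\alpha_4)-d(\alpha_1,\alpha_2)
=2\,\PP(E_1\cap E_2)-2\,\PP(E_3\cap E_4).
\end{equation}
On $E_3\cap E_4$, Lemma~\ref{lm:one} shows that the lifts $1$ and $2$ of $Z$ exist on
$[0,T)$. By \eqref{rel}, $\Im\ell_1+\Im\ell_2\to2\pi$, so both terms tend to $\pi$.
Thus $E_3\cap E_4\subset E_1\cap E_2$ almost surely, which proves the inequality.

Assume now that the pairs are not equivalent. By Lemmas~\ref{lm:two} and
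\ref{lm:mono}, property \eqref{P} fails. By Lemma~\ref{lm:one}, there is then a path
whose lifts $1$ and $2$ survive while another lift dies. By \eqref{pairdeath}, only
one lift dies at the first time of death $\tau$, say the lift $3$. The germ
$\lambda_1+\lambda_2-\lambda_4$ continues $\lambda_3$, so it is not constant, and it
is real at $\gamma(\tau)$. Hence a short prolongation of $\gamma|_{[0,\tau]}$ gives a
curve $\gamma'$ along which $\lambda_1$, $\lambda_2$ and $\lambda_4$ continue with
values in $\Omega$, and at the end of which $\Im(\lambda_1+\lambda_2-\lambda_4)<0$.

Consider the curve which goes from $o$ to $\gamma'(0)$ inside $\Delta_+$, follows
$\gamma'$, comes back along $\gamma'$, and then crosses the real axis inside $\Delta$.
For every $\varepsilon>0$, the Brownian motion $Z$ follows this curve within distance
$\varepsilon$ with positive probability. Take $\varepsilon$ small. On this event, the
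germs $\lambda_1$, $\lambda_2$ and $\lambda_4$ continue along $Z$ through a fixed
finite chain of discs, and they return to the original branches on $\Delta$. Since
$Z_T\in\Delta$, the event $E_1\cap E_2$ occurs. The lift $3$ dies on the way, since
otherwise \eqref{rel} would give $\Im\ell_3<0$ at the turning point. Therefore the
right hand side of \eqref{diff} is positive.
\end{proof}

\subsection{The role of analytic densities}\label{sec:sharp}

Some restriction on the spectra is unavoidable. This can be seen from a classical
identity of Dickey \cite{Dickey}. Let $\xi$ be a real standard Gaussian variable. Let
$S$ and $\widetilde S$ be white Wishart matrices independent of $X_n$, of sizes $N$
and $n$, with $p\ge N$ and $p+n-N$ degrees of freedom respectively. Integrating out
$S$ or $\widetilde S$ shows that
\[
\sqrt n\,S^{-1/2}X_n\qquad\text{and}\qquad\sqrt n\,X_n\widetilde S^{-1/2}
\]
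have the same density, proportional to $\det(I+YY^{\mathsf T})^{-(p+n)/2}$.

The choices $(D_n,\widetilde D_n)=(pS^{-1},I_n)$ and $(I_N,p\widetilde S^{-1})$ thus
lead to the same law of $\Sigma_n$. Let $p/n$ tend to a large constant. Then $\nu$ is
an inverse Marchenko--Pastur law in the first case and a Dirac measure in the second,
and no procedure can be consistent in both cases. In agreement with
Corollary~\ref{cor:uniq}, the inverse Marchenko--Pastur law has an analytic density.

\section{Estimation of both spectra}

In this section we assume that $\EE|\xi|^4<\infty$, that the eigenvalues of $D_n$ and
$\widetilde D_n$ lie in a known interval $[\kappa^{-1},\kappa]$, and that
$\kappa^{-1}<c<\kappa$. Let $\cP$ be the weakly compact set of pairs $q=(\nu',\tnu')$
of probability measures on this interval such that $\int t\,\tnu'(dt)=1$. We fix the
scale by assuming that $(\nu,\tnu)\in\cP$, and we define $d$ from a fixed base point
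for $\cM_\kappa$.

Let $J=[-2,-1]$, let $\|\cdot\|_J$ be the norm of $L^2(J)$, and let $W_1$ be the
Wasserstein distance. For $z\in J$ and $q\in\cP$, put
\[
Q(z)=(\Sigma_n\Sigma_n^*-z)^{-1},\qquad
\hat h_n(z)=\frac1n\tr\bigl(I_N+zQ(z)\bigr),\qquad
h_{n,q}=h_{c_n\nu',\tnu'} .
\]
Let $\tdl_n(z)$ be the solution of \eqref{master} for the data $(c_n,\nu_n,\tnu_n)$.

We need the following lemma, which is proven in the appendix by the cumulant expansion
method of \cite{KKP}. Estimates of this kind are well known under stronger moment
assumptions; see \cite{Yang,WQ,Deitmar}.

\begin{lemma}\label{lm:approx}
\begin{enumerate}
\item Uniformly in $z\in J$, the map $(c',\nu',\tnu')\mapsto h_{c'\nu',\tnu'}(z)$ is
Lipschitz for $c'\in[\kappa^{-1},\kappa]$ and for probability measures $\nu',\tnu'$ on
$[\kappa^{-1},\kappa]$, endowed with the distance $W_1$.
\item There are events $\mathcal E_n$ with $\PP(\mathcal E_n)\to1$ such that, for all
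$z\in J$ and all deterministic $N\times N$ matrices $A$,
\[
\EE\Bigl[\mathbf 1_{\mathcal E_n}
\bigl|\tr AQ(z)+z^{-1}\tr A(I_N+\tdl_n(z)D_n)^{-1}\bigr|^2\Bigr]
\le\frac Cn\|A\|_{\HS}^2 .
\]
The same holds for the resolvent of $\Sigma_n^*\Sigma_n$, with the roles of the two
factors exchanged.
\end{enumerate}
\end{lemma}

Taking $A=I_N$ and using \eqref{h}, we get
\begin{equation}\label{fit}
\|\hat h_n-h_{c_n\nu_n,\tnu_n}\|_J=O_P(1/n).
\end{equation}

\subsection{One estimator for all nowhere analytic spectra}

Let $\Lambda_n\to\infty$. Define $\hat q_n$ as a measurable minimizer on $\cP$ of the
continuous function
\begin{equation}\label{crit}
q=(\nu',\tnu')\ \longmapsto\ d(c_n\nu',\tnu')+\Lambda_n\|h_{n,q}-\hat h_n\|_J .
\end{equation}

\begin{theorem}\label{th:univ}
Assume that $\nu$ and $\tnu$ are nowhere analytic, and that
\[
\Lambda_n\bigl(n^{-1}+W_1(\nu_n,\nu)+W_1(\tnu_n,\tnu)\bigr)\to0 .
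\]
If $c\ne1$, then $\hat q_n\to(\nu,\tnu)$ weakly in probability. If $c=1$, then
$\hat q_n$ converges in probability to the set of the one or two elements of $\cP$
which are equivalent to $(\nu,\tnu)$.
\end{theorem}

For example, $\Lambda_n=\log n$ works whenever $\nu_n$ and $\tnu_n$ converge at some
polynomial rate, which need not be known. In particular, for $c\ne1$ every linear
statistic $N^{-1}\tr\phi(D_n)$ or $n^{-1}\tr\phi(\widetilde D_n)$ with $\phi$
continuous is estimated consistently.

\begin{proof}
By \eqref{fit}, Lemma~\ref{lm:approx}(1) and Proposition~\ref{prop:cont}, the value of
\eqref{crit} at $(\nu,\tnu)$ converges in probability to $d(c\nu,\tnu)$. From any
subsequence, extract a further one along which this convergence is almost sure. Let
$(\nu',\tnu')$ be a limit point of $\hat q_n$ along it.

The minimum of \eqref{crit} stays bounded and $\Lambda_n\to\infty$. Hence
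$h_{c\nu',\tnu'}=h_{c\nu,\tnu}$ on $J$, so $(c\nu',\tnu')$ and $(c\nu,\tnu)$ are
cospectral. The continuity of $d$ gives $d(c\nu',\tnu')\le d(c\nu,\tnu)$. By
Theorem~\ref{th:main}, the two pairs are equivalent. The normalization in $\cP$ fixes
the dilation, and the masses exclude the exchange when $c\neq1$.
\end{proof}

\subsection{Finitely many distinct eigenvalues}

Assume now that $c\ne1$ and that $(\nu_n,\tnu_n)\in\cP$. Assume also that $\nu_n$ and
$\nu$ have exactly $K$ atoms and no other mass, and likewise that $\tnu_n$ and $\tnu$
consist of $\widetilde K$ atoms. Only an upper bound $K_0$ on $K$ and $\widetilde K$ is
known.

The functions $\psi_{c\nu}$ and $\psi_{\tnu}$ are now rational. We say that
$(\nu,\tnu)$ is \emph{in general position} if they have no common critical value. This
is automatic if $K=1$ or $\widetilde K=1$. In all cases it is expressed by the
nonvanishing of a resultant, which is a polynomial in the atoms and the weights. This
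polynomial is not identically zero. Indeed, if $t\,\tnu(dt)$ is uniform on the points
$1+\varepsilon j$, $1\le j\le\widetilde K$, up to a constant factor and a dilation,
then the critical values of $\psi_{\tnu}$ are of order $1/\varepsilon$. General
position therefore holds on a dense open set of parameters of full measure.

Let $\check q_n$ be a measurable minimizer of
\[
\|h_{n,q}-\hat h_n\|_J+n^{-1/2}\,\#(q)
\]
over the pairs $q\in\cP$ of measures consisting of at most $K_0$ atoms each, where
$\#(q)$ is the total number of atoms.

\begin{theorem}\label{th:rate}
With probability tending to one, the two measures of $\check q_n$ have $K$ and
$\widetilde K$ atoms respectively, and $\check q_n\to(\nu,\tnu)$ in probability. If
moreover $(\nu,\tnu)$ is in general position, then:
\begin{enumerate}
\item The atoms and the weights of $\check q_n$ differ from those of $(\nu_n,\tnu_n)$
by $O_P(1/n)$.
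\item Let $\Pi$ be the projector on the $k$-th eigenspace of $D_n$ or of
$\widetilde D_n$, and let $u,v$ be given deterministic unit vectors. Then $u^*\Pi v$
can be estimated from $\Sigma_n$ with an error $O_P(n^{-1/2})$.
\end{enumerate}
\end{theorem}

The rate $1/n$ cannot be improved, even when $\widetilde D_n$ is known. Indeed, for
Gaussian entries, replacing $D_n$ by $(1+1/n)D_n$ changes the law of $\Sigma_n$ by a
bounded Kullback--Leibler divergence.

\begin{proof}
Compare $\check q_n$ with $(\nu_n,\tnu_n)$ and use \eqref{fit}. We find that
$\|h_{n,\check q_n}-\hat h_n\|_J\to0$ in probability, and that
$\#(\check q_n)\le K+\widetilde K$ with probability tending to one. The limit points of
$\check q_n$ are finitely supported, so Corollary~\ref{cor:uniq} gives
$\check q_n\to(\nu,\tnu)$ as in the previous proof. Measures close to $\nu$ and $\tnu$
have at least $K$ and $\widetilde K$ atoms, which proves the first claim. When the
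numbers of atoms are correct, the penalties cancel, and therefore
\begin{equation}\label{close}
\|h_{n,\check q_n}-h_{c_n\nu_n,\tnu_n}\|_J=O_P(1/n).
\end{equation}

The function $h_{c\nu,\tnu}\in L^2(J)$ depends smoothly on $c$, on the atoms and on the
weights. To deduce (1) from \eqref{close}, it suffices to show that its differential is
injective when $c$ is fixed and the constraints of $\cP$ are respected. Put
$\alpha=c\nu$ and $\beta=\tnu$, and denote by a dot the derivative in a direction of
the kernel. Then $s_\alpha s_\beta$ has zero variation, so on an interval
\[
g(w):=\frac{\dot s_\alpha(w)}{s_\alpha(w)}=-\frac{\dot s_\beta(w)}{s_\beta(w)} .
\]
We have $g=R\circ s_\alpha$ with $R(s)=-\dot\psi_\alpha(s)/(s\psi_\alpha'(s))$. The
rational function $R$ is finite at the atoms, where $\dot\psi_\alpha$ has at most double
poles. It is finite at $0$, because $\dot\psi_\alpha(0)=0$ when the mass is fixed. It is
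finite at $\infty$, because $\dot\psi_\alpha(s)=O(1/s)$. So its poles are critical points
of $\psi_\alpha$.

Consequently, the branch points and the poles of the algebraic function $g$ on the
Riemann sphere all lie above critical values of $\psi_\alpha$. For the same reason they
lie above critical values of $\psi_\beta$. In general position there are none, so $g$ is
constant. Then $\dot\psi_\alpha=-g\,s\psi_\alpha'$ and $\dot\psi_\beta=g\,s\psi_\beta'$.
The constraint $\int t\,\beta(dt)=1$ gives $\dot\psi_\beta(s)=O(s^{-2})$, whereas
$s\psi_\beta'(s)\sim1/s$. Hence $g=0$ and $\dot\psi_\alpha=\dot\psi_\beta=0$, so the
direction is zero. This proves (1).

For (2), consider $D_n=\sum_{k=1}^Kt_k\Pi_k$, the other case being similar. Fix distinct
points $z_1,\dots,z_K\in J$, and put $\sigma_j=-1/\tdl_n(z_j)$. By \eqref{h}, these
numbers converge to distinct negative limits. Lemma~\ref{lm:approx} with $A=vu^*$ gives
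\[
u^*Q(z_j)v=\sum_{k=1}^K\frac{\sigma_j}{z_j(t_k-\sigma_j)}\,u^*\Pi_kv+O_P(n^{-1/2}),
\qquad 1\le j\le K .
\]
The matrix of this linear system converges to a Cauchy matrix with rescaled rows, which
is invertible. By (1), replacing $(\nu_n,\tnu_n)$ with $\check q_n$ changes its entries
by $O_P(1/n)$. The solution of the estimated system is the required estimator.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lm:approx}}

The constants below depend only on $\kappa$ and $\EE|\xi|^4$.

\subsection*{Stability of the master equations}
For $z\in J$, write the first two equations of \eqref{master} as $\delta=\Phi(\tdl)$ and
$\tdl=\widetilde\Phi(\delta)$. Both $\Phi$ and $\widetilde\Phi$ map $[0,\kappa^2]$ into a
fixed compact subinterval of $(0,\kappa^2]$. On $(0,\kappa^2]$ we have
\[
\Bigl|\frac{y\,\Phi'(y)}{\Phi(y)}\Bigr|\le\frac{\kappa y}{1+\kappa y}
\le\frac{\kappa^3}{1+\kappa^3}<1,
\]
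and the same bound holds for $\widetilde\Phi$. The two maps are thus contractions in the
variable $\log y$. Consequently, a point of $[0,\kappa^2]^2$ which solves the two equations
up to an error $\varepsilon$ is within $C\varepsilon$ of $(\delta,\tdl)$. Part (1) follows,
since $\Phi$, $\widetilde\Phi$ and $h=-z\delta\tdl$ are Lipschitz in all their arguments.

\subsection*{Truncation and notation}
Let $\mathcal E_n$ be the event that all the entries of $X_n$ have modulus at most one.
Its complement has probability at most $Nn\,\PP(|\xi|>\sqrt n)\to0$. We may therefore
replace $\xi$ with $\xi\mathbf 1_{|\xi|\le\sqrt n}$. The entries $x=x_{ij}$ of $X_n$ then
satisfy
\[
|x|\le1,\quad \EE x=O(n^{-2}),\quad \EE|x|^2=n^{-1}+O(n^{-2}),\quad \EE|x|^4=O(n^{-2}).
\]
Let $\zeta=\imath\sqrt{-z}$, and define
\[
H=\begin{bmatrix}0&X_n\\X_n^*&0\end{bmatrix},\quad
R=\diag(D_n^{1/2},\widetilde D_n^{1/2}),\quad
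G=(RHR-\zeta)^{-1}.
\]
Then $\|G\|\le1$, and the diagonal blocks of $G$ are $\zeta Q$ and $\zeta\widetilde Q$,
where $\widetilde Q=(\Sigma_n^*\Sigma_n-z)^{-1}$. For a deterministic matrix $A$ of size
$N+n$, set
\[
P=RGR,\qquad B=RGAR,\qquad B'=RGAGR,\qquad a=\|A\|_{\HS}.
\]
Write $j'=N+j$. Let $b_{ij}$ be the sum of the moduli of the entries of $B$ and $B'$ whose
two indices are in $\{i,j'\}$. Since $\|B\|_{\HS}+\|B'\|_{\HS}\le Ca$,
\begin{equation}\label{bsum}
\sum_{i,j}b_{ij}^2\le Cna^2,\qquad\sum_{i,j}b_{ij}\le Cn^{3/2}a .
\end{equation}
By the resolvent identity and $\|P\|\le C$, the number $b_{ij}$ changes by at most a
bounded factor when $x_{ij}$ alone moves in the unit disc. Let $\partial$ and
$\bar\partial$ denote the derivatives with respect to $x_{ij}$ and $\bar x_{ij}$. Then
\[
\partial P=-Pe_ie_{j'}^{\mathsf T}P,\qquad
\partial B=-Pe_ie_{j'}^{\mathsf T}B,\qquad
\partial\tr AG=-B'_{j'i},
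\]
and the same formulas hold for $\bar\partial$ with $i$ and $j'$ exchanged.

\subsection*{The variance}
Let $F=\tr AG$. Its second derivatives in $x_{ij}$ are $O(b_{ij})$. Let $F^0$ be the value
of $F$ when $x_{ij}$ is set to zero. Expand $F$ at $x_{ij}=0$, where it is independent of
$x_{ij}$, and then compare the first derivatives at $0$ and at $x_{ij}$. This gives
\[
\EE|F-F^0|^2\le\frac Cn\,\EE\bigl(|B'_{ij'}|^2+|B'_{j'i}|^2\bigr)+\frac C{n^2}\,\EE b_{ij}^2 .
\]
The Efron--Stein inequality and \eqref{bsum} yield
\begin{equation}\label{var}
\Var(\tr AG)\le Ca^2/n .
\end{equation}

\subsection*{The expectation}
We start from the identity
\[
\tr A(I+\zeta G)=\tr HB=\sum_{i,j}\bigl(x_{ij}B_{j'i}+\bar x_{ij}B_{ij'}\bigr).
\]
Expand $B_{j'i}$ to the second order at $x_{ij}=0$, and then move the derivatives back to
the actual value of $x_{ij}$. We obtain
\[
\EE[x_{ij}B_{j'i}]=-\frac1n\EE[P_{j'j'}B_{ii}]-\EE[x^2]\,\EE[P_{j'i}B_{j'i}]
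+\epsilon_{ij}+O(n^{-2}\,\EE b_{ij}),
\]
where $\epsilon_{ij}$ is a linear combination of the expected second derivatives of
$B_{j'i}$, with coefficients $O(n^{-3/2})$.

When summed over $i$ and $j$, the last three terms each contribute $O(a/\sqrt n)$. For the
remainder this follows from \eqref{bsum}. For the term with $\EE[x^2]$ it follows from
$\|P\|_{\HS}\le C\sqrt n$. A second derivative is a sum of products of two entries of $P$
and one entry of $B$, in which each of the indices $i$ and $j'$ occurs three times. One of
the three factors is therefore off the diagonal. Hence
\[
\sum_{i,j}|\epsilon_{ij}|\le Cn^{-3/2}\,\EE\sum_{i,j}
\Bigl[\bigl(|P_{ij'}|+|P_{j'i}|\bigr)b_{ij}+|B_{ij'}|+|B_{j'i}|\Bigr]\le\frac{Ca}{\sqrt n}.
\]
The terms $\bar x_{ij}B_{ij'}$ are treated in the same way, and their main part is
$-n^{-1}\EE[P_{ii}B_{j'j'}]$.

Now let $A$ be supported by the first diagonal block, so that $B_{j'j'}=0$. Put
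$y=n^{-1}\EE\tr D_nQ$ and $\tilde y=n^{-1}\EE\tr\widetilde D_n\widetilde Q$. Both belong to
$[0,\kappa^2]$ for large $n$. Using \eqref{var} to factor the expectation of the main term,
we get
\[
\tr A+z\,\EE\tr AQ=-z\tilde y\,\EE\tr AD_nQ+O(a/\sqrt n).
\]
Replacing $A$ with $A(I_N+\tilde yD_n)^{-1}$ gives
\begin{equation}\label{mean}
\EE\tr AQ=-z^{-1}\tr A(I_N+\tilde yD_n)^{-1}+O(a/\sqrt n).
\end{equation}
The symmetric formula holds for $\widetilde Q$. With $A=D_n/n$ and $A=\widetilde D_n/n$,
these two formulas show that $(y,\tilde y)$ solves the master equations for
$(c_n,\nu_n,\tnu_n)$ up to $O(1/n)$. By stability, $\tilde y=\tdl_n(z)+O(1/n)$. Substituting
this in \eqref{mean} changes the right hand side by $O(a\sqrt N/n)$. Together with
\eqref{var}, this proves part (2). \qed

\begin{thebibliography}{99}

\bibitem{ATV} O.~Arizmendi, P.~Tarrago and C.~Vargas,
\emph{Subordination methods for free deconvolution}, arXiv:1711.08871.

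\bibitem{BW} H.~Bercovici and J.-C.~Wang,
\emph{On freely indecomposable measures}, Indiana Univ. Math. J. \textbf{57} (2008).

\bibitem{CG} G.~P.~Chistyakov and F.~G\"otze,
\emph{The arithmetic of distributions in free probability theory},
Cent. Eur. J. Math. \textbf{9} (2011).

\bibitem{CH} R.~Couillet and W.~Hachem,
\emph{Analysis of the limiting spectral measure of large random matrices of the
separable covariance type}, Random Matrices Theory Appl. \textbf{3} (2014),
arXiv:1310.8094.

\bibitem{Davis} B.~Davis,
\emph{Brownian motion and analytic functions}, Ann. Probab. \textbf{7} (1979).

\bibitem{Deitmar} B.~Deitmar,
\emph{Spectral approximation for the separable covariance mixture model},
arXiv:2604.18181.

\bibitem{Dickey} J.~M.~Dickey,
\emph{Matricvariate generalizations of the multivariate $t$ distribution and the
inverted multivariate $t$ distribution}, Ann. Math. Statist. \textbf{38} (1967).

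\bibitem{DY} X.~Ding and F.~Yang,
\emph{Spiked separable covariance matrices and principal components},
Ann. Statist. \textbf{49} (2021), arXiv:1905.13060.

\bibitem{Efron} B.~Efron,
\emph{Are a set of microarrays independent of each other?},
Ann. Appl. Stat. \textbf{3} (2009).

\bibitem{ElK} N.~El~Karoui,
\emph{Spectrum estimation for large dimensional covariance matrices using random
matrix theory}, Ann. Statist. \textbf{36} (2008).

\bibitem{Hayase} T.~Hayase,
\emph{Identifiability of parametric random matrix models}, arXiv:1812.10678.

\bibitem{KKP} A.~M.~Khorunzhy, B.~A.~Khoruzhenko and L.~A.~Pastur,
\emph{Asymptotic properties of large random matrices with independent entries},
J. Math. Phys. \textbf{37} (1996).

\bibitem{KV} W.~Kong and G.~Valiant,
\emph{Spectrum estimation from samples}, Ann. Statist. \textbf{45} (2017).

\bibitem{Mestre} X.~Mestre,
\emph{Improved estimation of eigenvalues and eigenvectors of covariance matrices
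using their sample estimates}, IEEE Trans. Inform. Theory \textbf{54} (2008).

\bibitem{Pom} Ch.~Pommerenke,
\emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{Ritt} J.~F.~Ritt,
\emph{Prime and composite polynomials}, Trans. Amer. Math. Soc. \textbf{23} (1922).

\bibitem{Tarrago} P.~Tarrago,
\emph{Spectral deconvolution of unitarily invariant matrix models}, arXiv:2006.09356.

\bibitem{WQ} Z.~Wang and B.~Qin,
\emph{Local law and outlier eigenvalues of spiked separable covariance matrices},
arXiv:2608.29872.

\bibitem{Williams} J.~D.~Williams,
\emph{A Khintchine decomposition for free probability},
Ann. Probab. \textbf{40} (2012).

\bibitem{Yang} F.~Yang,
\emph{Edge universality of separable covariance matrices},
Electron. J. Probab. \textbf{24} (2019).

\bibitem{YKN} J.~Yao, A.~Kammoun and J.~Najim,
\emph{Estimation of the covariance matrix of large dimensional data}, arXiv:1201.4672.

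\bibitem{Ying} L.~Ying,
\emph{Blind free deconvolution over one-parameter sparse families via eigenmatrix},
arXiv:2501.10660.

\bibitem{Zhang} L.~Zhang,
\emph{Spectral Analysis of Large Dimensional Random Matrices},
Ph.D. thesis, National University of Singapore, 2006.

\end{thebibliography}

\end{document}
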